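\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\DD}{{\mathfrak D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\veps}{\varepsilon}
\newcommand{\des}{{\sf Dev}}
\newcommand{\aut}{{\sf Aut}}
\newcommand{\sym}{{\sf Sym}}
\newcommand{\bN}{{\bf N}}

\begin{document}
\title{On Muzychuk's skew Hadamard difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Muzychuk's classification of a family of skew Hadamard difference sets in the elementary abelian group of order $q^3$, and of the exponentially many designs they generate.
\end{abstract}
\maketitle

\section{Introduction}

For about seventy years the Paley sets were the only known skew Hadamard difference sets in abelian groups. New abelian examples were found by Ding and Yuan \cite{DY}, and a non-abelian family in groups of order $p^3$ by Feng \cite{F}. Starting from the latter, Muzychuk \cite{M} introduced a subgroup $A\leq{\sf GL}_3(\F_q)$, $q\equiv 3\pmod 4$, and proved two theorems about it. The first lists the $A$-invariant skew Hadamard difference sets in $V=\F_q^3$. The second, which is much the harder one, says that two of the resulting designs are isomorphic only if an element of the normalizer $\bN_{\aut(V)}(A)$ carries one onto the other. Together they give more than $2^{q+1}/q^4$ non-isomorphic designs.

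In this paper both theorems are proved again, for every prime power $q\equiv 3\pmod 4$ (Theorems~\ref{sets} and~\ref{iso}). The proof of the second theorem in \cite{M} computes two normalizers in $\aut(V)$, determines a Sylow $p$-subgroup of the automorphism group of each design by means of Thompson subgroups, and then conjugates Hall subgroups. None of these steps is needed here. We observe that $V$ has only one subgroup of order $q$, and only one of order $q^2$, invariant under the unipotent part of $A$. By Sylow's theorem an isomorphism can then be chosen to respect the cosets of these two subgroups, whatever the Sylow subgroup may be. Such an isomorphism induces a collineation of the affine plane over $\F_q$, from which the required element of the normalizer is read off.

The construction and the two statements are Muzychuk's. Two ingredients of our proof also appear in \cite{M}: the set $J$ defined below has no period, and the designs have a Paley subdesign. Moving two $p$-groups into one Sylow subgroup and using its invariant partitions is a standard device in the Cayley isomorphism problem, see \cite{B}, \cite{DM}. For the first theorem we replace the character table of \cite{M} by a single sum, factoring out a Gauss sum in the usual way (compare \cite[Section 3]{CF2}). The results of \cite{M} were generalized by Chen and Feng \cite{CF}. We know that paper only from its abstract and from the account in \cite{CF2}, so the comparison of proofs above refers to \cite{M}.

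\section{Preliminaries}

\subsection{Difference sets and translation designs}
Let $V$ be a finite abelian group. A subset $D$ is \emph{skew} if $V$ is the disjoint union of $\{0\}$, $D$ and $-D$. It is a \emph{skew Hadamard difference set} (SHDS) if, in addition, each non-zero element is a difference of two elements of $D$ in exactly $(|V|-3)/4$ ways. By Fourier inversion, a skew set $D$ is an SHDS iff $\chi(D):=\sum_{d\in D}\chi(d)$ satisfies
\begin{equation}\label{crit}
4|\chi(D)|^2=|V|+1\quad\text{for every non-trivial character $\chi$ of $V$.}
\end{equation}

The design $\des(D)$ of an SHDS $D$ has point set $V$ and the $|V|$ distinct blocks $D-b$, $b\in V$. We record an isomorphism $\des(D)\to\des(D')$ together with its action on the labels $b$ of the blocks. Thus an isomorphism is a pair $(g,h)$ of permutations of $V$ such that
\begin{equation}\label{pair}
v+b\in D\iff g(v)+h(b)\in D'\qquad(v,b\in V).
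\end{equation}
Pairs are composed componentwise.

\subsection{The field $\F_q$}
Throughout, $q=p^n\equiv3\pmod 4$ with $p$ prime, so $n$ is odd. Let $Q$ be the group of non-zero squares of $\F_q$, let $\eta$ be the quadratic character, with $\eta(0)=0$, and let $\tau$ be a non-trivial additive character. Then $\eta(-1)=-1$ and $\eta(2)=\bigl(\frac2p\bigr)$. We use two classical evaluations \cite[Chapter 5]{LN}. There is a complex number $\Delta$ with $\Delta^2=-q$ such that, for all $a\in\F_q$,
\begin{equation}\label{sums}
\sum_{s\in\F_q}\eta(s)\tau(as)=\eta(a)\Delta,\qquad
\sum_{t\in\F_q}\eta(t^2+a)=
\begin{cases}q-1,&a=0,\\-1,&a\neq0.\end{cases}
\end{equation}

We also need a case of the fundamental theorem of affine geometry. The usual proof is included for completeness.

\begin{prop}\label{affine}
Let $g$ be a permutation of the affine plane $\F_q^2$ which maps lines onto lines, fixes $(0,0)$ and maps the line $\F_q\times\{0\}$ onto itself. Then there are $\alpha\in\F_q^*$ and $\sigma\in{\sf Gal}(\F_q/\F_p)$ such that $g(u,0)=(\alpha u^\sigma,0)$ for all $u$.
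\end{prop}
\begin{proof}
After composing $g$ with an invertible linear map preserving $\F_q\times\{0\}$, which only affects $\alpha$, we may assume that $g$ fixes $(1,0)$ and $(0,1)$. Since $g$ preserves both axes and parallelism, it has the form $g(u,y)=(\phi(u),\psi(y))$. It fixes $(1,1)$, hence preserves the diagonal, so $\psi=\phi$. The line $u=\beta y+c$ passes through $(c,0)$ and is parallel to the line joining $(0,0)$ to $(\beta,1)$. Its image is therefore the line $u=\phi(\beta)y+\phi(c)$. Thus $\phi(\beta y+c)=\phi(\beta)\phi(y)+\phi(c)$ for all $\beta,y,c$, and $\phi$ is a field automorphism.
\end{proof}

\section{The group $A$ and its invariant difference sets}

From now on $V=\F_q^3$, and $\aut(V)$ is the automorphism group of the additive group $V$. The linear maps
$$
E(t):(x,y,z)\mapsto(x+ty+t^2z/2,\ y+tz,\ z),\qquad t\in\F_q,
$$
form a group $E$ of order $q$. The group $A$ consists of the maps $sE(t)$ with $s\in Q$ and $t\in\F_q$. Let $O_i$ $(i\in\F_q)$, $O_\infty$ and $O_\bullet$ be the $A$-orbits of $(i,0,1)$, $(0,1,0)$ and $(1,0,0)$ respectively. The images of these vectors under $E$ are
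\begin{equation}\label{reps}
(i+t^2/2,\,t,\,1),\qquad (t,1,0),\qquad (1,0,0)\qquad\qquad(i,t\in\F_q),
\end{equation}
and each one-dimensional subspace of $V$ contains exactly one vector of this list. Since $\F_q^*$ is the disjoint union of $Q$ and $-Q$, the orbits $O_i$ and $-O_i$, where $i\in I:=\F_q\cup\{\infty,\bullet\}$, partition $V\setminus\{0\}$. Hence the $A$-invariant skew sets are exactly the sets
$$
D_\veps:=\bigcup_{i\in I}\veps(i)O_i,\qquad \veps:I\to\{\pm1\}.
$$
Put $J_\veps:=\{i\in\F_q\,|\,\veps(i)=1\}$ and $\mu_\veps:=\sum_{i\in\F_q}\veps(i)$, so that $|J_\veps|=(q+\mu_\veps)/2$. We write $\DD$ for the family of $A$-invariant SHDS in $V$.

\begin{thm}[{\cite[Theorem 5.2]{M}}]\label{sets}
The set $D_\veps$ belongs to $\DD$ iff $\mu_\veps=\pm1$ and $\veps(\bullet)=\bigl(\frac2p\bigr)\mu_\veps$. Consequently $|\DD|=4\binom{q}{(q+1)/2}$.
\end{thm}
\begin{proof}
Let $f$ be the function equal to $1$ on $D_\veps$, to $-1$ on $-D_\veps$ and to $0$ at $0$. Then $f(sv)=\eta(s)f(v)$ for $s\in\F_q$. The non-trivial characters of $V$ are the maps $\chi=\tau\circ\ell$, where $\ell(x,y,z)=ax+by+cz$ is a non-zero linear form. Summing over the multiples of each vector $r$ of \eqref{reps} and using \eqref{sums}, we get
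$$
1+2\chi(D_\veps)=\sum_{v\in V}f(v)\chi(v)=\Delta m,\qquad\text{where } m:=\sum_r f(r)\eta(\ell(r))\in\mathbb{Z}.
$$
As $\Delta$ is purely imaginary, $4|\chi(D_\veps)|^2=1+qm^2$. By \eqref{crit}, $D_\veps\in\DD$ iff $m=\pm q$ for every $\ell\ne0$. Explicitly,
$$
m=\sum_{i\in\F_q}\veps(i)\sum_{t\in\F_q}\eta\bigl(a(i+t^2/2)+bt+c\bigr)
+\veps(\infty)\sum_{t\in\F_q}\eta(at+b)+\veps(\bullet)\eta(a).
$$
If $a\neq0$, the argument of the first $\eta$ is $\frac a2\bigl((t+b/a)^2+2(i-i_0)\bigr)$, where $i_0=b^2/(2a^2)-c/a$. So \eqref{sums} and $\sum_t\eta(t)=0$ give
$$
m=\begin{cases}
\eta(2a)\bigl(q\,\veps(i_0)-\mu_\veps+\eta(2)\veps(\bullet)\bigr),&a\neq0,\\
q\,\veps(\infty)\eta(b),&a=0,\ b\neq0,\\
q\,\mu_\veps\,\eta(c),&a=b=0.
\end{cases}
$$
The second value is always $\pm q$, and the third is $\pm q$ iff $\mu_\veps=\pm1$. In that case $|\eta(2)\veps(\bullet)-\mu_\veps|\leq2<2q$, so the first value is $\pm q$ iff $\eta(2)\veps(\bullet)=\mu_\veps$.
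\end{proof}

\section{Isomorphisms between the designs}

For $D=D_\veps\in\DD$ put $J(D):=\{i\in\F_q\,|\,\veps(i)=\mu_\veps\}$. This set has $(q+1)/2$ elements, and $J(-D)=J(D)$. Let $\Gamma$ be the group of all permutations
$$
i\mapsto\alpha i^\sigma+c,\qquad \alpha\in Q,\quad c\in\F_q,\quad\sigma\in{\sf Gal}(\F_q/\F_p)
$$
of $\F_q$. The equivalence of (a) and (c) below gives \cite[Theorem 6.1]{M}.

\begin{thm}\label{iso}
For $D,D'\in\DD$ the following are equivalent:
\begin{itemize}
\item[(a)] the designs $\des(D)$ and $\des(D')$ are isomorphic;
\item[(b)] some element of $\Gamma$ maps $J(D)$ onto $J(D')$;
\item[(c)] some element of $\bN_{\aut(V)}(A)$ maps $D$ onto $D'$, and hence $\des(D)$ onto $\des(D')$.
\end{itemize}
\end{thm}

By Theorem~\ref{sets}, every $\frac{q+1}2$-subset of $\F_q$ has the form $J(D)$. So the isomorphism classes of the designs correspond to the orbits of $\Gamma$ on these subsets. Since $|\Gamma|=nq(q-1)/2$ and $\binom q{(q+1)/2}\geq 2^q/(q+1)$, the number of classes is at least
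$$
\frac{2}{nq(q-1)}\binom q{(q+1)/2}\ \geq\ \frac{2^{q+1}}{nq(q^2-1)}\ >\ \frac{2^{q+1}}{q^4}.
$$

\subsection{Two invariant partitions}
Set
$$
W:=\{(x,0,0)\,|\,x\in\F_q\},\qquad U:=\{(x,y,0)\,|\,x,y\in\F_q\}.
$$
For a subgroup $X\leq V$ we write $V/X$ for the partition of $V$ into cosets of $X$.

\begin{prop}\label{partition}
Let $P\leq\sym(V)$ be a $p$-group containing $E$ and all translations, and let $X\in\{W,U\}$. Then there is exactly one $P$-invariant partition of $V$ into classes of size $|X|$, namely $V/X$.
\end{prop}
\begin{proof}
The stabilizer $P_0$ of $0$ has index $q^3$ in the $p$-group $P$. Hence there is a subgroup $H$ with $P_0\leq H\leq P$ and $[H:P_0]=|X|$. The images under $P$ of the $H$-orbit of $0$ form an invariant partition with classes of size $|X|$.

Now take any such partition, and let $Y$ be the class of $0$. Invariance under translations shows that $Y$ is a subgroup and that the partition is $V/Y$. Since $E$ fixes $0$, it preserves $Y$. So if $v=(x,y,z)\in Y$, then
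$$
E(t)v-v=(ty+t^2z/2,\ tz,\ 0)\in Y\qquad\text{for all }t\in\F_q.
$$
If some $v\in Y$ lies in $U\setminus W$, this gives $W\subseteq Y$. If some $v\in Y$ lies outside $U$, it shows that $Y$ meets every coset of $W$ in $U$. Then $W\subseteq Y$ by the previous case, and so $U\subseteq Y$. Thus $Y\subseteq X$ or $X\subseteq Y$, and $|Y|=|X|$ forces $Y=X$.
\end{proof}

\begin{prop}\label{adapted}
If $D,D'\in\DD$ generate isomorphic designs, then there is an isomorphism $(g,h)$ such that $g(0)=0$ and both $g$ and $h$ preserve the partitions $V/W$ and $V/U$.
\end{prop}
\begin{proof}
The pairs $(v\mapsto ev+w,\ b\mapsto eb-w)$, with $e\in E$ and $w\in V$, form a $p$-group $T$ of automorphisms of both designs. Choose a Sylow $p$-subgroup $P$ of $\aut(\des(D'))$ containing $T$, and an isomorphism $\varphi=(g,h):\des(D)\to\des(D')$. By Sylow's theorem we may compose $\varphi$ with an automorphism of $\des(D')$ so that $\varphi T\varphi^{-1}\leq P$. Then both $P$ and $\varphi^{-1}P\varphi$ contain $T$.

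Let $P_1$ be the group of first components of $P$, and let $X\in\{W,U\}$. Proposition~\ref{partition} applies both to $g^{-1}P_1g$ and to $P_1$. The former group preserves $V/X$, so the latter preserves $g(V/X)$, and by uniqueness $g(V/X)=V/X$. The same argument with second components gives $h(V/X)=V/X$. Finally, composing $\varphi$ with a pair of translations from $T$ makes $g(0)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{iso}}
The map $v\mapsto-v$ centralizes $A$, so none of (a), (b), (c) changes if $D$ or $D'$ is replaced by its negative. We may therefore assume that $D=D_\veps$ and $D'=D_\delta$ with $\mu_\veps=\mu_\delta=1$. Then $J:=J(D)=J_\veps$, $J':=J(D')=J_\delta$ and $\veps(\bullet)=\delta(\bullet)=\eta(2)$. In particular
\begin{equation}\label{member}
(x,y,1)\in D\iff x-y^2/2\in J,\qquad (x,0,0)\in D\iff x\in 2Q,
\end{equation}
and likewise for $D'$ and $J'$. The implication (c)$\Rightarrow$(a) is clear.

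\medskip\noindent(b)$\Rightarrow$(c). Let $J'=\alpha J^\sigma+c$ with $\alpha\in Q$. Since $\eta(-1)=-1$, one of the two square roots $\beta$ of $\alpha$ satisfies $\eta(\beta)=\veps(\infty)\delta(\infty)$. Define $\nu\in\aut(V)$ by
$$
\nu(x,y,z):=(\beta^2x^\sigma+cz^\sigma,\ \beta y^\sigma,\ z^\sigma).
$$
Then $\nu\circ sE(t)=s^\sigma E(\beta t^\sigma)\circ\nu$, so $\nu$ normalizes $A$. Evaluating $\nu$ at $(i,0,1)$, $(0,1,0)$ and $(1,0,0)$ gives $\nu O_i=O_{\alpha i^\sigma+c}$, $\nu O_\infty=\eta(\beta)O_\infty$ and $\nu O_\bullet=O_\bullet$. Hence $\nu D=D'$.

\medskip\noindent(a)$\Rightarrow$(b). Any two $2$-subsets of $\F_3$ are translates of each other, so we may assume $q>3$. Take $(g,h)$ as in Proposition~\ref{adapted}. Note that $gW=W$.

\medskip{\sc Step 1.} \emph{We have $hW=W$, and we may assume that $h$ maps the plane $\Pi:=U+(0,0,1)$ onto itself.}

For $z\neq0$, the vector $(x,y,z)$ lies in $D$ iff $\veps\bigl(x/z-y^2/(2z^2)\bigr)=\eta(z)$. For $y\ne0$, the vector $(x,y,0)$ lies in $D$ iff $\veps(\infty)=\eta(y)$. Hence for $b=(x,y,z)$
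$$
|D\cap(W+b)|=\begin{cases}
(q+\eta(z))/2,&b\notin U,\\
0\text{ or }q,&b\in U\setminus W,\\
(q-1)/2,&b\in W,
\end{cases}
$$
and the same holds for $D'$. By \eqref{pair} and $gW=W$ we have $|D\cap(W+b)|=|D'\cap(W+h(b))|$. So $h$ maps $U\setminus W$ onto itself. As $h$ preserves $V/U$, it follows that $hU=U$ and $hW=W$. Moreover $h\Pi=U+(0,0,s)$ for some $s\ne0$, and the same count shows that $s\in Q$. Since $s^{-1}D'=D'$, we may replace $(g,h)$ by $(s^{-1}g,s^{-1}h)$, which keeps all the properties obtained so far.

\medskip{\sc Step 2.} \emph{There are $\alpha\in\F_q^*$ and $\sigma\in{\sf Gal}(\F_q/\F_p)$ such that $g(u,0,0)=(\alpha u^\sigma,0,0)$ for all $u$.}

Introduce coordinates on $U$ and on $\Pi$ by
$$
[u,y]:=(u+y^2/2,\ y,\ 0),\qquad \langle c,\beta\rangle:=(c+\beta^2/2,\ \beta,\ 1).
$$
By \eqref{member},
\begin{equation}\label{plane}
[u,y]+\langle c,\beta\rangle\in D\iff u-\beta y+c\in J,
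\end{equation}
and likewise for $D'$ and $J'$. The cosets of $W$ in $\Pi$ are the sets $C_\beta:=\{\langle c,\beta\rangle\,|\,c\in\F_q\}$.

Fix $\beta$, and call two points of $U$ equivalent if they lie in the same blocks $D-b$ with $b\in C_\beta$. By \eqref{plane}, $[u_1,y_1]$ and $[u_2,y_2]$ are equivalent iff
$$
J-(u_1-\beta y_1)=J-(u_2-\beta y_2).
$$
Since $|J|=(q+1)/2$ is prime to $p$, no non-zero translation preserves $J$. So the equivalence classes are exactly the lines $u-\beta y={\rm const}$. The same description holds for $D'$. By Step 1, $hC_\beta=C_{\beta'}$ for some $\beta'$, and then \eqref{pair} shows that $g$ maps each line $u-\beta y={\rm const}$ onto a line $u-\beta'y={\rm const}$.

The remaining lines $y={\rm const}$ are the cosets of $W$ in $U=gU$, and $g$ permutes these as well. Thus, in the coordinates $[u,y]$, the restriction of $g$ to $U$ satisfies the hypotheses of Proposition~\ref{affine}. This proves the claim.

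\medskip{\sc Step 3.} \emph{We have $J'=\alpha J^\sigma+c$ for some $c$, and $\alpha\in Q$.}

Apply \eqref{pair} with $v=(u,0,0)$ to two blocks. For $b=\langle0,0\rangle$ write $h(b)=\langle c,\beta\rangle$. Then \eqref{plane} gives $u\in J\iff\alpha u^\sigma+c\in J'$, that is, $J'=\alpha J^\sigma+c$.

For $b=0$ we have $h(b)=(d,0,0)$ for some $d$, because $hW=W$. Then \eqref{member} gives $u\in2Q\iff\alpha u^\sigma+d\in2Q$, that is, $2\alpha Q+d=2Q$. As $q>3$, $Q$ is a non-trivial subgroup of $\F_q^*$, so its elements sum to zero. Summing the elements of both sets we get $\frac{q-1}2\,d=0$. Hence $d=0$ and $\alpha\in Q$, which proves (b). \qed

\section{Concluding remarks}

Condition (b) allows the designs to be counted exactly. For example, if $q=7$, then $|\Gamma|=21$. The identity fixes all $35$ four-element subsets of $\F_7$, each of the $14$ elements of order $3$ fixes two, and the non-trivial translations fix none. So the $140$ members of $\DD$ generate exactly $(35+28)/21=3$ designs up to isomorphism.

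The structure of $\bN_{\aut(V)}(A)$ and of a Sylow $p$-subgroup of $\aut(\des(D))$, which are auxiliary results in \cite{M}, are neither used nor reproved here.

\end{document}
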